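# Faster Linear Equivalence of Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear equivalence problem asks whether two Boolean functions on $\mathbb F_2^n$, given by truth tables of length $N=2^n$, agree after an invertible linear change of variables. Exhaustive search takes time $N^{\log N+O(1)}$. To our knowledge, no $N^{o(\log N)}$-time algorithm was known in the worst case.

We give a deterministic $N^{o(\log N)}$-time algorithm. It works for any alphabet and any prescribed subgroup of $\mathrm{GL}(n,2)$. It therefore also decides affine, extended affine and CCZ equivalence of S-boxes, and equivalence of binary codes of dimension $k$ and length $\ell$ in time $2^{o(k^2)}\mathrm{poly}(\ell)$. The algorithm extracts bilinear data from an arbitrary function, uses these data to restrict the search, and recovers the remaining information from an affine orbit problem.

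## 1 Introduction

Two functions $x,y$ on $\mathbb F_2^n$ are *linearly equivalent* if some $g\in\mathrm{GL}(n,2)$ satisfies $y(gv)=x(v)$ for all $v$. Boolean functions have been classified under this relation since the 1960s [Har64], and the relation is basic in coding theory and in the design of block ciphers.

There are $2^{n^2-O(1)}$ candidate matrices. Enumerating flags, or dynamic programming over subspaces in the style of [Luk99, LQ17], lowers only the constant in the exponent. Our main result removes the quadratic exponent.

**Theorem 1.1.** *There is a deterministic algorithm that, given generators of a group $G\le\mathrm{GL}(n,2)$ and two functions $x,y$ from $\mathbb F_2^n$ to a finite alphabet, computes*
$$\{g\in G:\ y(gv)=x(v)\text{ for all }v\}$$
*in time $2^{o(n^2)}$ times a polynomial in the input length. The output is either the empty set, or a representative and generators for a coset.*

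**Corollary 1.2.** *The following can be decided deterministically.*

1. *Linear and affine equivalence of Boolean functions with truth tables of length $N$, in time $N^{o(\log N)}$.*
2. *Affine, extended affine and CCZ equivalence of maps $\mathbb F_2^n\to\mathbb F_2^m$, in time $2^{o((n+m)^2)}$.*
3. *Permutation equivalence of binary linear codes of dimension $k$ and length $\ell$, in time $2^{o(k^2)}\mathrm{poly}(\ell)$.*

The saving in the exponent grows slowly, and we do not obtain polynomial time. We treat only the field $\mathbb F_2$.

### 1.1 The significance of arbitrary Boolean functions

**A barrier for graph isomorphism.** Linear equivalence reduces in polynomial time to graph isomorphism, by encoding the addition table and the function. As long as its best bound was $N^{\Theta(\log N)}$, it stood in the way of an $N^{o(\log N)}$-time graph isomorphism test. Group isomorphism played the same role until it was placed in polynomial time [QZ26].

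**Difficulty for unbounded degree.** The recent algorithms for groups and tensors start from a bilinear map that is part of the input. A Boolean function may have degree $n$, and its support may have any density. The bilinear data must first be found, and must be found invariantly.

### 1.2 Related work

Luks [Luk99] tests equivalence under permutations of the variables in time $2^{O(n)}$. The affine equivalence algorithms of [BDBP03, Din18] take time $2^{O(n)}$ on random permutations, but do not give this bound in the worst case. Babai's algorithm [Bab16] is quasipolynomial in $N$ but does not improve on exhaustive search here.

Sun [Sun23] broke the quadratic exponent for $p$-groups of class 2 and exponent $p$. Characteristic 2 was treated in [GIQS26, Sun26]. Qiao and Zhang [QZ26] then solved three-tensor isomorphism over $\mathbb F_q$ in time $q^{O(n)}$; see [ZWZ26] for statements and applications.

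### 1.3 Technique overview

As in Sun [Sun26], bilinear data are used to *restrict the search*, and are not required to determine the object. What they miss is recovered by an *orbit computation* for an affine action. We also use Sun's matrix tuple isometry algorithm as a subroutine.

#### 1.3.1 Restricting the search

A restriction covers all solutions by $b$ cosets of a proper subgroup $G'$. It is efficient if $b\le|G:G'|^\varepsilon$. Since $|G|\le2^{n^2}$, a chain of efficient restrictions creates at most $2^{\varepsilon n^2}$ branches. At a similar total cost, we may always assume that $G$ is an extension of a 2-group by a product of large classical groups.

#### 1.3.2 Finding bilinear data

Suppose a function is dense, and fix a few directions. If translating in these directions produces many different patterns, then many linear functionals are nearly determined. Otherwise the function has large $U^3$ norm, and the inverse theorem of [GGMT25] supplies a short list of quadratic forms. Either outcome restricts the search.

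For a sparse set we show that, unless a restriction appears, the set is dense in an invariant affine subspace. This part is inspired by the structure theory of finite structures with few types [CH03], although we use none of its results.

#### 1.3.3 Recovering the remaining information

We place these steps inside Luks's recursion [Luk82]. As with the local certificates of [Bab16], we first solve the problem on single blocks. The local solutions form a point of an affine space, on which a normal 2-subgroup acts by translations. Either the orbit of this point is a single translation class, and linear algebra applies, or a function on a small set detects the failure, and we restrict again.

## 2 Preliminaries

Fix a small $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\varepsilon$ unless called absolute. Logarithms have base 2, and $V=\mathbb F_2^n$.

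### 2.1 Strings and permutation groups

A *string* is a function on a $G$-set, and $G$ acts on strings by $(gx)(g\delta)=x(\delta)$. We write $\mathrm{Iso}_G(x,y)=\{g\in G:gx=y\}$. A problem over a coset $aG'$ becomes a problem over $G'$ on replacing $y$ by $a^{-1}y$.

We use the standard polynomial-time algorithms for permutation groups [Ser03, KL90a] on domains of size $2^{O(n)}$. They compute orbits, block systems, pointwise stabilizers, preimages and components, and identify composition factors. We write $O_2(G)$ for the largest normal 2-subgroup of $G$.

### 2.2 Classical groups

A *classical group* is $\mathrm{SL}(U)$, $\mathrm{SU}(U)$, $\mathrm{Sp}(U)$ or $\Omega^\pm(U)$, where $U$ has large dimension $m$ over a finite field of characteristic 2. We call $U$ and its dual the *natural modules*, and usually regard them over $\mathbb F_2$. The constants in the following facts are absolute.

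**Fact 2.1** ([Col08]). *If $X\le\mathrm{GL}(d,2)$ and $O_2(X)=1$, then $X$ has a normal subgroup of index $2^{O(d\log d)}$ that is a central product of an abelian group and quasisimple groups of Lie type in characteristic 2.*

**Fact 2.2** ([Lie85]; [KL90b, §5.4]). *Let $Y$ be quasisimple, with $Y/Z(Y)$ the simple quotient of a classical group. Every nontrivial irreducible $\mathbb F_2Y$-module of dimension less than $m^2/4$ is natural.*

**Fact 2.3** ([Lie84]). *Let $M$ be a maximal subgroup of a classical group $Y$ with $|Y:M|^9\le|Y/Z(Y)|$. Then $M$ is the stabilizer of a subspace of $U$, or $Y$ is symplectic and $M$ is an orthogonal group.*

### 2.3 Additive combinatorics

For a real function $F$ on an affine space over $\mathbb F_2$, put
$$\|F\|_{U^3}^8=\mathbb E_{w,u}\big(\mathbb E_zF(z)F(z+w)F(z+u)F(z+w+u)\big)^2 .$$
A *quadratic* is a polynomial $Q$ of degree at most 2. Its *polarization* is the alternating form $Q(z+u+w)+Q(z+u)+Q(z+w)+Q(z)$ in $u,w$. The *correlation* of $F$ with $Q$ is $|\mathbb E F\cdot(-1)^Q|$. Below, $\Lambda\ge2$ and $C$ is absolute.

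**Fact 2.4** ([GGMT25]). *If $|F|\le1$ and $\|F\|_{U^3}\ge1/\Lambda$, then $F$ has correlation at least $\Lambda^{-C}$ with a quadratic.*

**Fact 2.5** ([GGMT25] with the Balog–Szemerédi–Gowers theorem [TV06]). *Suppose $\Sigma\subseteq\mathbb F_2^D$ has at least $|\Sigma|^3/\Lambda$ solutions of $a+b=c+d$. Then some subspace $E$ with $|E|\le|\Sigma|$ has a coset containing at least $\Lambda^{-C}|\Sigma|$ points of $\Sigma$.*

### 2.4 Matrix tuple isometry

**Fact 2.6** ([Sun26, Theorems 2.1 and A.1]; see also [GIQS26]). *The coset of isometries between two tuples of $O(1)$ alternating forms on $\mathbb F_2^d$ can be computed in time $2^{O(d^{7/4}\log d)}$.*

## 3 Reduced groups and restrictions

### 3.1 Passing to a reduced group

Let $G\le\mathrm{GL}(V)$, and let $V^{ss}$ be the direct sum of the composition factors of $V$. The group $X=G/O_2(G)$ acts faithfully on $V^{ss}$. Call a component of $X$ *large* if it is of classical type in characteristic 2 with $m\ge\varepsilon n$. Let $L$ be the product of the large components.

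By Fact 2.2, every nontrivial irreducible $\mathbb F_2L$-module of dimension at most $n$ is a natural module for a single component. Thus $L=L_1\times\dots\times L_s$, where each $L_i$ is a classical group on a space $U_i$. The number $s$ and the sizes of the fields are $O(1)$.

Let $G^\circ$ be the preimage of $L$ in $G$. We call $G$ *reduced* if $G=G^\circ$. The group $G^\circ$ is reduced and can be computed in time $2^{O(n)}$. Let $\Psi(G)$ be the total dimension of the nontrivial composition factors of $V$. It does not increase on passing to a subgroup.

**Lemma 3.1.** *There are an absolute constant $C_0$ and a constant $C_1=C_1(\varepsilon)\ge 1$ such that*
$$|G:G^\circ|\le C_1\,2^{C_0\varepsilon n(\Psi(G)-\Psi(G^\circ))}.$$

*Proof.* Let $V_1$ be the sum of the nontrivial $L$-constituents of $V^{ss}$. It has $O(1)$ summands, their endomorphism fields are bounded, and $|\mathrm{Out}(L)|=O(1)$. So $L$ has index at most some $C_1$ in its normalizer in $\mathrm{GL}(V_1)$.

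Let $X_1$ be the kernel of $X$ on $V_1$. Then $|X:L|\le C_1|X_1|$. The group $X_1$ has no large component, and it acts faithfully and completely reducibly in dimension $d=\Psi(G)-\Psi(G^\circ)$. Apply Fact 2.1 to $X_1$. The index is at most $2^{\varepsilon nd}$, and the abelian factor has order at most $2^d$.

Consider a quasisimple factor $Y$ of untwisted rank $r$ over $\mathbb F_{2^f}$. It has $r\le\varepsilon n$ and order $2^{O(r^2f)}$. By Zsigmondy's theorem, the least dimension $d(Y)$ of a nontrivial $\mathbb F_2Y$-module is $\Omega(rf)$. These constants are absolute, so $|Y|\le2^{O(\varepsilon n\,d(Y))}$ with an absolute constant.

It remains to see that $\sum_Yd(Y)\le d$. Take an irreducible module of the product of the $Y$, with endomorphism field $\mathbb F_{2^e}$. It is a tensor product over that field. If its nontrivial factors have dimensions $d_i\ge2$, then its dimension is $e\prod d_i\ge\sum ed_i$, and each $ed_i$ is at least the corresponding $d(Y)$. Sum over the constituents. ∎

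In the rest of Sections 3 and 4, $G$ is reduced, $K=O_2(G)$ and $L=G/K$.

### 3.2 Subgroups of small index

Write $U_i=T_i\oplus U_i'$ over its field, orthogonally if $L_i$ preserves a form, with $\dim U_i'\ge\frac12\dim U_i$. Let $Y_i$ act trivially on $T_i$, and on $U_i'$ as the classical group of the same type as $L_i$. If $L_i$ is symplectic, we also allow $Y_i=\Omega(U_i')$ for a quadratic form polarizing to the symplectic form. We call $Y=\prod Y_i$ a *standard subgroup* of *codimension* $\sum\dim T_i$.

A *natural sum* is a direct sum of $O(1)$ natural modules.

**Lemma 3.2.** *There is a constant $\beta>0$ such that the following hold.*

1. *Every proper subgroup of $L$ has index $2^{\Omega(n)}$.*
2. *Every subgroup of index at most $2^{\kappa n}$, where $\kappa\le\beta n$, contains a standard subgroup of codimension $O(\kappa)$.*
3. *In a natural sum, the pointwise stabilizer of $j$ linearly independent vectors has index $2^{\Omega(jn)}$.*

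*Proof.* Let $H\le L$. It suffices to treat each $H\cap L_i$. Let $Y\le L_i$ be standard with $Y\not\le H$, and let $M$ be maximal in $Y$ with $H\cap Y\le M$.

Either $|Y:M|=2^{\Omega(n^2)}$ or Fact 2.3 applies. In the second case $M$ stabilizes a subspace, and we let $k\ge1$ be the smaller of its dimension and codimension. If $M$ is orthogonal, put $k=1$. Counting subspaces or forms gives $|Y:M|\ge2^{\Omega(kn)}$. Taking $Y=L_i$ proves (1).

If $|Y:H\cap Y|\le2^{\beta n^2}$, then $k=O(\beta n)$. So $M$ contains a standard subgroup $Y'$ whose codimension exceeds that of $Y$ by $O(k)$. Moreover,
$$|Y':H\cap Y'|\le|M:H\cap Y|=|Y:H\cap Y|\,/\,|Y:M|.$$
Iterate, starting from $Y=L_i$. The values of $k$ sum to $O(\kappa)$, which proves (2).

For (3), write the index as $2^{\kappa n}$. If $\kappa\le\beta n$, the vectors lie in the fixed space of a standard subgroup of codimension $O(\kappa)$, so $j=O(\kappa)$. Otherwise $j=O(n)=O(\kappa)$. ∎

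**Lemma 3.3.**

1. *Suppose a subspace $E$ of a natural module has dimension and codimension $\Omega(n)$. Then its $L$-orbit has size $2^{\Omega(n^2)}$.*
2. *Suppose an alternating form $\omega$ on a natural sum $W$ has an orbit of size at most $2^{\kappa n}$, where $\kappa\le\beta n$. Then $\omega$ differs from an $L$-invariant alternating form by a form of rank $O(\kappa)$.*

*Proof.* For (1), let a standard subgroup $Y$ stabilize $E\le U$. Then $[E,Y]$ is either zero or the irreducible $Y$-module $U'=[U,Y]$. So $E$ is fixed pointwise or contains $U'$. In both cases $Y$ has codimension $\Omega(n)$, and Lemma 3.2(2) gives the claim.

For (2), the form is fixed by a standard $Y$ of codimension $O(\kappa)$. Let $W'=[W,Y]$, which has codimension $O(\kappa)$. Passing from $L$ to $Y$ preserves the endomorphism fields of the natural modules and the isomorphisms among them. Hence restriction is a bijection from $L$-invariant bilinear forms on $W$ to $Y$-invariant bilinear forms on $W'$.

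Let $\omega_0$ be the invariant form that agrees with $\omega$ on $W'$. It is symmetric, because its restriction is. Therefore $w\mapsto\omega_0(w,w)$ is an invariant linear functional, and so is zero. The difference $\omega-\omega_0$ vanishes on $W'$, so it has rank $O(\kappa)$. ∎

**Lemma 3.4.** *Given two bilinear forms on a natural sum $W$, or two subspaces of $W$, the set of elements of $L$ taking the first to the second can be computed in time $2^{o(n^2)}$.*

*Proof.* Enlarge $W$ to a self-dual natural sum $W_0$ containing every natural module, and extend the given forms by zero. Let $\omega_1,\dots,\omega_c$ span the invariant bilinear forms on $W_0$, with $c=O(1)$ and $\omega_1$ nondegenerate.

The common isometry group $\hat L$ of these forms commutes with $\mathrm{End}_L(W_0)$. It is therefore a product of groups $\mathrm{GL}(U_i)$, $\mathrm{GU}(U_i)$ and $\mathrm{Sp}(U_i)$, and $|\hat L:L|\le2^{O(n)}$. So it suffices to solve the problem in $\hat L$ and intersect with $L$ by enumerating cosets.

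In the case of forms, append the given form to the tuple $(\omega_l)$ and put $E=0$. In the case of subspaces, let $E$ be the given subspace. On $W_0^3\oplus E$, take the alternating forms that pair copy $i$ with copy $j$ through $\omega_l$, for all $i<j$ and all $l$. Add the alternating form that pairs the first copy with $E$ through $\omega_1$.

Taking radicals shows that an isometry respects $E$, and respects each copy of $W_0$ modulo $E$. The three pairings by $\omega_1$ force the same map $g$ on all three copies, and $g$ respects every $\omega_l$. The last form forces $g$ to take the first subspace to the second. Conversely, every such $g$ extends to an isometry. Now apply Fact 2.6. ∎

### 3.3 Restrictions

**Definition 3.5.** A *restriction* of $(G,x,y)$ is a proper subgroup $G'<G$ together with $b\ge0$ cosets of $G'$ that cover $\mathrm{Iso}_G(x,y)$. It is *efficient* if $b\le|G:G'|^\varepsilon$.

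Most of our restrictions come from *equivariant lists*. Such a list assigns to each string $z$ a set $\mathcal L(z)$ of points in some $G$-set, with $\mathcal L(gz)=g\mathcal L(z)$. The rule defining it may use numerical data read from $x$, which are then held fixed.

Choose $o\in\mathcal L(x)$. Every solution takes $o$ into $\mathcal L(y)$, and there is no solution unless the two lists have equal size. We obtain a restriction to the stabilizer $G_o$ with $b\le|\mathcal L(x)|$. In particular:

> $(\ast)$ If $o\in\mathcal L(x)$ is not fixed by $G$ and $|\mathcal L(x)|\le|Go|^\varepsilon$, we obtain an efficient restriction.

In every use of $(\ast)$, the cosets are computed by permutation group algorithms or by Lemma 3.4.

## 4 Restricting the search

Let $\bar G$ be a quotient of $G$ that is either $L$ or $U_0\rtimes L$, with $U_0$ natural. It is perfect. By Lemma 3.2, its proper subgroups have index $2^{\Omega(n)}$. In this section we prove the following theorem.

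**Theorem 4.1.** *Fix a constant $R=R(\varepsilon)$. Let $x,y$ be strings on a transitive $\bar G$-set of size at most $2^{Rn}$, with $x$ nonconstant. An efficient restriction of $(G,x,y)$ can be computed in time $2^{\varepsilon n^2}$.*

An *affine $\bar G$-space* is an affine space with an affine action of $\bar G$, whose translation module is a natural sum acted on through $L$. The number of summands will always be bounded in terms of $\varepsilon$.

We use a small constant $\theta>0$, chosen last. Constants in $O(\cdot)$ do not depend on $\theta$, and we write $O_\theta(\cdot)$ when they may.

A set or function is *definable* if it is computed in time $2^{O_\theta(n)}$, by an equivariant rule, from the string and $O_\theta(1)$ *parameters*. Each parameter is a point of an affine $\bar G$-space. A list built from a definable object becomes an equivariant list on taking the union over all parameter values. This multiplies its size by at most $2^{O_\theta(n)}$.

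The lemmas of Sections 4.2 and 4.3 describe computations. Each either establishes its conclusion or finds an efficient restriction, in which case we say that *we stop*.

### 4.1 Listing quadratic phases

An *atom* on $\mathbb F_2^D$ is a unit vector $|E|^{-1/2}(-1)^Q1_{a+E}$, where $E$ is a subspace and $Q$ is a quadratic. The next lemma is a list-decoding statement in the style of [KLP12, GP12].

**Lemma 4.2.** *Let $F\ne0$ be a real function on $\mathbb F_2^D$ and let $\Lambda\ge2$. There are $2^{O(D\log\Lambda)}$ atoms $\phi$ with $|\langle F,\phi\rangle|\ge\|F\|_2/\Lambda$, and they can be listed in that time.*

*Proof.* Among these atoms, choose a maximal family whose pairwise inner products are at most $1/(2\Lambda^2)$ in absolute value. If it has $r$ members, summing them with suitable signs gives $r^2/\Lambda^2\le r+r^2/(2\Lambda^2)$. So $r\le2\Lambda^2$.

Atoms with data $(E,Q)$ and $(E',Q')$ have inner product at most $2^{-(d+d'+k)/2}$ in absolute value. Here $d,d'$ are the codimensions of $E\cap E'$ in $E,E'$, and $k$ is the rank of the polarization of $Q+Q'$ on $E\cap E'$. An inner product above $1/(2\Lambda^2)$ therefore forces $d,d',k=O(\log\Lambda)$. For a fixed first atom this leaves $2^{O(D\log\Lambda)}$ choices of the second, which proves the bound.

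To list the atoms, split the space into two halves. By Cauchy–Schwarz, a qualifying atom restricts on some half to a nonzero multiple of a qualifying atom for that half, on which $F$ is nonzero. An atom on a half has $2^{O(D)}$ extensions. Recurse over the fewer than $2^{D+1}$ subcubes. ∎

### 4.2 Dense functions

**Lemma 4.3.** *Let $F:A\to[-1,1]$ be a definable function on an affine $\bar G$-space, with $\mathbb EF^2\ge2^{-\theta n}$. Then either we stop, or $F$ has correlation $2^{-O(\theta n)}$ or more with a quadratic whose polarization is invariant.*

*Proof.* Let $W$ be the translation module and $D=\dim W=O(n)$. For a list $B=(b_1,\dots,b_k)$ in $W$, the *pattern* of $z\in A$ is the function
$$a\mapsto F\Big(z+\sum a_ib_i\Big),\qquad a\in\mathbb F_2^k.$$
Write $z\sim z'$ if the patterns agree, and let $c(B)=\Pr_{z,z'}[z\sim z']$. Put $h=\lceil4\theta n\rceil$ and $r=2^\rho$, where $\rho$ is a large constant depending only on $\varepsilon$. We examine all lists of length $2h$.

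**Case 1: some list of length $2h$ has $c(B)\le r^{-2h}$.**

While some vector $u$ satisfies $c(B,u)\le c(B)/r$, append it to $B$. We end with a list of length $k$ for which $c:=c(B)\le r^{-k}$. Since $c\ge2^{-D}$, we have $2h\le k\le D/\rho$.

Fix an origin in $A$. For each pattern $\pi$, let $C_\pi$ be the set of points with that pattern, and let $p_\pi$ be its density. For $\xi\in W^*$ define
$$\phi_\pi(\xi)=\mathbb E_z1_{C_\pi}(z)(-1)^{\xi(z)},\qquad \Gamma(\xi)=\sum_\pi\phi_\pi(\xi)^2 .$$
Then $\sum_\xi\Gamma(\xi)=1$ and $\Gamma(\xi)\le\sum p_\pi^2=c$. The function $\Gamma$ is the Fourier transform of $w\mapsto\Pr_z[z\sim z+w]$. Hence
$$\sum_\xi\Gamma(\xi)^2=\mathbb E_w\Pr_z[z\sim z+w]^2=\mathbb E_u\,c(B,u)\ge c/r .$$

Call $\pi$ *light* if $p_\pi\le4rc$. The other patterns have total density at most $1/(4r)$. Let $\Gamma'$ be the contribution of the light patterns to $\Gamma$. Then $\sum\Gamma\Gamma'\ge3c/(4r)$.

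Put $\Xi=\{\xi:\Gamma'(\xi)\ge c/(4r)\}$. The terms outside $\Xi$ contribute at most $c/(4r)$, and every term is at most $c^2$. So $|\Xi|\ge1/(2rc)$, and $\Xi$ contains $j=\lceil\rho k/2\rceil$ independent functionals $\xi_1,\dots,\xi_j$.

Label each $\xi$ by the function $\pi\mapsto\phi_\pi(\xi)$. The matrix $(\phi_\pi(\xi))$ with light rows has orthogonal rows of squared norm at most $4rc$. A column indexed by $\Xi$ has squared norm at least $c/(4r)$. So at most $16r^2$ functionals share the label of a member of $\Xi$.

Now form an equivariant list. For every choice of parameters, origin and list of length $k$, include all $j$-tuples of functionals carrying the labels of $\xi_1,\dots,\xi_j$. Skip the choice if one of these labels occurs more than $16r^2$ times. The list has size at most $2^{Dk+O_\theta(n)}\le2^{2Dk}$.

By Lemma 3.2(3), the orbit of $(\xi_1,\dots,\xi_j)$ has size $2^{\Omega(\rho kn)}$, with a constant independent of $\rho$. For large $\rho$ we stop by $(\ast)$. The list is built in time $2^{2D^2/\rho}\le2^{\varepsilon n^2/2}$.

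**Case 2: every list of length $2h$ has $c(B)>r^{-2h}$.**

We bound $\delta=\|F\|_{U^3}^8$ from below. Put $\mu=\mathbb EF^2$ and
$$J(w,u)=\mathbb E_zF(z)F(z+w)F(z+u)F(z+w+u).$$
For a list $B_0=(b_1,\dots,b_h)$, write $u_a=\sum a_ib_i$ and
$$g_w(z)=\mathbb E_aF(z+u_a)F(z+w+u_a).$$
For random $z$ and $B_0$, the points $z+u_a$ are pairwise independent, and $u_a$ is uniform for $a\ne0$. By Markov's inequality, we can fix $B_0$ with
$$\mathbb E_z(g_0(z)-\mu)^2\le3\cdot2^{-h},\qquad \mathbb E_w\mathbb E_{a\ne0}J(w,u_a)^2\le3\delta .$$

Call $w$ *good* if $\mathbb E_{a\ne0}J(w,u_a)^2\le2^{-2h}$. All but a fraction $3\delta2^{2h}$ of the vectors are good. For good $w$,
$$\mathbb E_zg_w(z)^2=\mathbb E_aJ(w,u_a)\le2\cdot2^{-h}.$$
If $z\sim z+w$ with respect to $B_0$, then $g_w(z)=g_0(z)$. So either $|g_0(z)-\mu|\ge\mu/2$ or $g_w(z)\ge\mu/2$. For good $w$, such points $z$ have density at most $20\cdot2^{-h}/\mu^2\le2^{-\theta n}$.

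Append $h$ random vectors $b'_i$ to $B_0$. If $z\sim z+w$ for the longer list, then $z+b_i'\sim z+b_i'+w$ for $B_0$ and every $i$. For fixed $z,w$ these events are independent. Therefore
$$r^{-2h}<\mathbb E\,c(B)\le3\delta2^{2h}+2^{-\theta nh},$$
which gives $\delta\ge2^{-O(\theta n)}$.

By Fact 2.4, $F$ has correlation at least $2^{-O(\theta n)}$ with a quadratic $Q$. By Lemma 4.2, the polarizations of all such quadratics lie in an equivariant list of size $2^{O(\theta n^2)}$. Thus we stop by $(\ast)$, unless the polarization of $Q$ has an orbit of size $2^{O(\theta n^2)}$.

In that event, Lemma 3.3(2) gives $Q=Q_0+Q_1$, where $Q_0$ has invariant polarization and $Q_1$ is a function of $O(\theta n)$ affine functionals. Expand $(-1)^{Q_1}$ into $2^{O(\theta n)}$ characters. For some affine $\ell$, the function $F$ has correlation at least $2^{-O(\theta n)}$ with $Q_0+\ell$. ∎

### 4.3 Sparse sets

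Call a set *tiny* if it has at most $n$ elements.

**Lemma 4.4.** *There is a constant $\alpha>0$, independent of $\theta$, such that every definable subset $S$ of a natural sum is tiny or has more than $2^{\alpha n}$ elements, or we stop.*

*Proof.* If $n<|S|\le2^{\alpha n}$, then $S$ contains $j=\lfloor\log n\rfloor$ independent vectors. The $j$-tuples from all instances of $S$ of this size form an equivariant list of size $2^{\alpha jn+O_\theta(n)}$. Apply Lemma 3.2(3) and $(\ast)$. ∎

The next lemma says that definable functions are linear on a dense set.

**Lemma 4.5.** *Let $W_1,W_2$ be natural sums and let $S\subseteq W_1\oplus W_2$ be definable. Suppose its fibres over $W_1$ are tiny, and its projection to $W_1$ has density at least $2^{-\theta n}$. Then either we stop, or there are $T\in\mathrm{Hom}_L(W_1,W_2)$ and $w_0\in W_2$ with*
$$\Pr_{w\in W_1}[(w,Tw+w_0)\in S]\ge2^{-O(\theta n)}.$$

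*Proof.* Let $S_w$ be the fibre over $w$. On $W_1\oplus W_2^*$ put $F(w,\xi)=\mathbb E_{z\in S_w}(-1)^{\xi(z)}$, with value zero if $S_w$ is empty. By Parseval's identity, $\mathbb EF^2\ge2^{-\theta n}/n$. Lemma 4.3 gives a quadratic $Q$ with invariant polarization and
$$\big|\mathbb E_w\mathbb E_{z\in S_w}\mathbb E_\xi(-1)^{\xi(z)+Q(w,\xi)}\big|\ge2^{-O(\theta n)}.$$

The radical of the polarization on $W_2^*$ is a submodule. If that restriction were nonzero, its rank would be at least $\varepsilon n$. The inner expectation would then have absolute value at most $2^{-\varepsilon n/2}$, which is impossible for small $\theta$.

Hence $Q(w,\xi)=Q(w,0)+\xi(Tw+w_0)$, and $T$ is a homomorphism because the polarization is invariant. The inner expectation vanishes unless $z=Tw+w_0$. ∎

**Lemma 4.6.** *Let $S$ be a definable subset of a natural module $U$ that is not tiny. Put $\widehat S(\xi)=\mathbb E_{s\in S}(-1)^{\xi(s)}$. For sufficiently small $\theta$, either we stop or $\{\xi:|\widehat S(\xi)|\ge2^{-\theta n}\}$ is tiny.*

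*Proof.* We use a standard argument on large spectra [TV06, §4.6]. Fix a small constant $\sigma>0$. Put $\eta_0=2^{-\theta n}$, $\eta_{i+1}=\eta_i^2/2$, and $\Sigma_i=\{\xi:|\widehat S(\xi)|\ge\eta_i\}$. For small $\theta$ we have $\eta_i\ge2^{-\sigma n}$ whenever $i\le1/\sigma+1$. Since $\dim U\le n$, some $i\le1/\sigma$ satisfies $|\Sigma_{i+1}|\le2^{\sigma n}|\Sigma_i|$.

Sum the characters in $\Sigma_i$ with the signs of their coefficients and apply Cauchy–Schwarz. This gives
$$\sum_{\xi,\xi'\in\Sigma_i}|\widehat S(\xi+\xi')|\ge\eta_i^2|\Sigma_i|^2 .$$
So at least a fraction $\eta_i^2/2$ of the pairs have their sum in $\Sigma_{i+1}$. Consequently $\Sigma_i$ has at least $2^{-O(\sigma n)}|\Sigma_i|^3$ additive quadruples. Let $E\le U^*$ be the subspace given by Fact 2.5.

Suppose $\Sigma_0$ is not tiny. Lemma 4.4 and Parseval's identity give
$$2^{\alpha n}\le|\Sigma_i|\le2^{2\sigma n}|U|/|S|\le2^{(2\sigma-\alpha)n}|U| .$$
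For small $\sigma$, the dimension and codimension of $E$ are therefore at least $\alpha n/2$. By Lemma 3.3(1), its orbit has size $2^{\Omega(n^2)}$, with a constant independent of $\sigma$.

Lemma 4.2, applied to the indicator of $\Sigma_i$, places $E$ in an equivariant list of size $2^{O(\sigma n^2)}$. We stop by $(\ast)$. ∎

**Lemma 4.7.** *A definable subset $S$ of a natural module $U$ is tiny or has density at least $2^{-\theta n}$, or we stop.*

*Proof.* Suppose $S$ is neither. By Lemma 4.4, $|S|>2^{\alpha n}$. Choose a constant $\theta'>0$ much smaller than $\theta$. We use the preceding lemmas with $\theta'$ in place of $\theta$.

We build definable sets $A_0=\{0\},A_1,\dots$ as follows. Given $A_i$, consider the fibres $S_w=S\cap(w+A_i)$ of the addition map $S\times A_i\to U$. Each is definable with one more parameter.

If some fibre is not tiny and has fewer than $2^{-\theta'n}|S|$ elements, replace $S$ by it and start again. This happens at most $1/\theta'$ times. So we may assume that every fibre is either tiny or *large*, meaning of size at least $2^{-\theta'n}|S|$.

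If at least half of the pairs in $S\times A_i$ lie in tiny fibres, let $A_{i+1}$ be the set of $w$ with $S_w$ tiny and nonempty. Then
$$|A_{i+1}|\ge|S||A_i|/(2n).\tag{1}$$
This can happen only $O(1)$ times, and it does happen for $i=0$. We therefore reach some $i\ge1$ at which at least half of the pairs lie in large fibres. The equation $s+a=s'+a'$ then has at least $\frac122^{-\theta'n}|S|^2|A_i|$ solutions in $S$ and $A_i$.

Count these solutions by Fourier expansion. Frequencies with $|\widehat S(\xi)|<2^{-\theta'n}$ contribute at most $2^{-2\theta'n}|S|^2|A_i|$. By Lemma 4.6 there are at most $n$ other frequencies, each contributing at most $|S|^2|A_i|^2/|U|$. Hence $A_i$ has density at least $2^{-2\theta'n}$.

Apply Lemma 4.5 to $\{(w,s):w\in A_i,\ s\in S\cap(w+A_{i-1})\}$. We obtain $T\in\mathrm{End}_L(U)$ and $w_0$ such that $Tw+w_0\in S\cap(w+A_{i-1})$ for a fraction $2^{-O(\theta'n)}$ of all $w$.

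By Schur's lemma, $T$ is invertible or zero. If it is invertible, $S$ has density at least $2^{-O(\theta'n)}>2^{-\theta n}$, a contradiction. If it is zero, $A_{i-1}$ has density at least $2^{-O(\theta'n)}$. But (1) bounds that density by $2n\cdot2^{-\alpha n}$, again a contradiction. ∎

**Lemma 4.8.** *Let $S$ be a definable subset of a natural sum $W$ that is not tiny. Then either we stop, or $S$ has density at least $2^{-O(\theta n)}$ in a coset of an irreducible submodule.*

*Proof.* Write $W=U\oplus W_2$ with $U$ natural, and induct on the number of summands. If some fibre of $S$ over $U$ is not tiny, apply induction to that fibre.

Otherwise, by Lemma 4.4, the projection of $S$ to $U$ is not tiny. By Lemma 4.7 it has density at least $2^{-\theta n}$. Lemma 4.5 now applies, and the graph of $T$ is the required submodule. ∎

**Lemma 4.9.** *Theorem 4.1 holds for strings on a $\bar G$-orbit $\mathcal O$ in an affine $\bar G$-space $A$.*

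*Proof.* Let $S$ be a nonempty colour class of $x$ with $|S|\le|\mathcal O|/2$. We construct submodules $E_i$ and nonempty sets $S_i\subseteq A/E_i$, definable without parameters. Start with $E_0=0$ and $S_0=S$.

If $S_i$ is not tiny, take an origin as a parameter and apply Lemma 4.8. We get a submodule $E_{i+1}>E_i$ such that $S_i$ has density at least $2^{-O(\theta n)}$ in some coset of $E_{i+1}/E_i$. Let $S_{i+1}$ consist of all such cosets. This set does not depend on the origin.

After $O(1)$ steps, $S_i$ is tiny, and $S$ has density at least $2^{-O(\theta n)}$ in each of its members. If a member is not fixed by $\bar G$, its orbit has size $2^{\Omega(n)}$ and we stop by $(\ast)$. Otherwise we have an invariant affine subspace $A_0$ in which $S$ has this density. It meets $\mathcal O$, so it contains $\mathcal O$.

On $A_0$ put $F=1_S-\frac{|S|}{|\mathcal O|}1_{\mathcal O}$. Then $\mathbb EF^2\ge2^{-O(\theta n)}$. By Lemma 4.3, $F$ has correlation at least $\tau=2^{-O(\theta n)}$ with a quadratic $Q$ whose polarization is invariant.

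List all such quadratics modulo constants. There are $O(1)$ invariant polarizations, and by Parseval's identity each contributes at most $\tau^{-2}$ quadratics. No parameters are involved, so this is an equivariant list of size $2^{O(\theta n)}$.

Suppose $Q$ were fixed modulo constants. As $\bar G$ is perfect, $Q$ would be invariant, hence constant on $\mathcal O$. Its correlation with $F$ would then be zero. So the class of $Q$ has an orbit of size $2^{\Omega(n)}$, and for small $\theta$ we stop by $(\ast)$.

There are $O_\theta(1)$ uses of the preceding lemmas. With $\rho$ large and $\sigma,\theta$ small, their total time is at most $2^{\varepsilon n^2}$. ∎

### 4.4 Strings on arbitrary small orbits

*Proof of Theorem 4.1.* Replace both strings by the indicator functions of one colour that occurs in $x$. By Lemma 3.2(2), a point stabilizer contains a standard subgroup $Y\le L$ of codimension $O(1)$. Pull $x$ back to a nonconstant function $f:\bar G\to\mathbb R$ that is invariant under right multiplication by $Y$. We do the same for $y$, and every later construction is equivariant.

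Let $a$ be the tuple with the following entries:

- bases of the spaces $T_i$, and bases of the annihilators of the spaces $U_i'$;
- the point of the affine space $\bar G/L$ fixed by $L$, if $\bar G=U_0\rtimes L$;
- for each $Y_i$ that is orthogonal inside a symplectic $L_i$, a quadratic form on $U_i$ that extends the form of $Y_i$ and polarizes to the symplectic form.

The quadratic forms with a given polarization form an affine space over a natural module. So $a$ is a point of an affine $\bar G$-space. Its stabilizer $P$ is obtained from $Y$ by replacing $\Omega(U_i')$ with $\mathrm O(U_i')$ in the factors of the last kind. Thus $P/Y$ is an elementary abelian 2-group of bounded order.

Write $f=\sum_\chi f_\chi$ over the characters of $P/Y$, where $f_\chi(gh)=\chi(h)f_\chi(g)$ for $h\in P$. If the component $f_1$ is nonconstant, it is a string on the orbit of $a$, and Lemma 4.9 applies.

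Otherwise choose $\chi\ne1$ with $f_\chi\ne0$. The character $\chi$ is a product of Dickson invariants $h\mapsto(-1)^{\dim(1-h)U_i}$, with dimensions taken over the field of $U_i$. It is therefore the restriction of a class function on $\bar G$. For $r\in\bar G$, define a string on the orbit of the pair $(a,ra)$ by
$$(ga,gra)\mapsto f_\chi(g)f_\chi(gr).$$
This is well defined, because $\chi(h)\chi(r^{-1}hr)=1$ whenever $h$ fixes both $a$ and $ra$.

If all these strings were constant, every left translate of $f_\chi$ would equal $\pm f_\chi$. Since $\bar G$ is perfect, $f_\chi$ would be constant, contradicting $\chi\ne1$. So one of them is nonconstant. It suffices to try $2^{O(n)}$ values of $r$, one from each coset of $P$. Apply Lemma 4.9 to the string found. ∎

## 5 The equivalence algorithm

### 5.1 Recovering the remaining information

Let $G$ be reduced and transitive on $\Delta\subseteq V$. Let $\mathcal B$ be a system of more than two blocks on which $G$ acts primitively. Let $K_0$ be the kernel of $K=O_2(G)$ on $\mathcal B$, and put $\bar G=G/K_0$.

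If $K$ acts trivially on $\mathcal B$, then $\bar G=L$. Otherwise $K/K_0$ is regular on $\mathcal B$, and is an irreducible $L$-module of dimension between 2 and $n$. It is then natural, so $\bar G=U_0\rtimes L$. In both cases Section 4 applies to $\bar G$, and $|\mathcal B|\ge2^{\Omega(n)}$.

**Lemma 5.1.** *Let $x,y$ be strings on $\Delta$, with $x$ nonconstant, and let $v_0\in\mathcal B$. We can compute an efficient restriction of $(G,x,y)$, or conclude that $\mathrm{Iso}_G(x,y)$ is empty. This takes $2|\mathcal B|$ string isomorphism computations for $G_{v_0}$ on the block $v_0$, and additional time $2^{2\varepsilon n^2}$.*

*Proof.* Let $H\le G_{v_0}$ be the stabilizer of $x|_{v_0}$. For a string $z$, put
$$S_z=\{gH:\ z(g\delta)=x(\delta)\text{ for all }\delta\in v_0\}\subseteq G/H .$$
This is an equivariant list, with at most one point above each block. The permitted computations give $H$, $S_x$ and $S_y$. We have $H\ne G_{v_0}$ or $S_x$ misses a block, since otherwise $x$ would be constant.

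If $|G:H|>2^{n/\varepsilon}$, apply $(\ast)$ to the point $H\in S_x$. So assume $|G:H|\le2^{n/\varepsilon}$. If $S_x$ misses a block, its projection is a nonconstant string on $\mathcal B$, and Theorem 4.1 applies. We may thus assume that $S_x$ has exactly one point above every block. The same holds for $S_y$, or there is no solution.

If $HK_0\ne G_{v_0}$, the image of $S_x$ is a nonempty proper subset of the transitive $\bar G$-set $G/HK_0$. Theorem 4.1 applies again. From now on, $HK_0=G_{v_0}$.

**The affine action.** Let $\Phi(K_0)$ be the Frattini subgroup, and put $M=K_0/\Phi(K_0)$ and $H_1=H\Phi(K_0)$. Then $H_1\ne G_{v_0}$. Indeed, equality would give $K_0=(H\cap K_0)\Phi(K_0)$, hence $K_0\le H$ and $H=G_{v_0}$.

The fibre $\mathcal A_v$ of $G/H_1$ above a block $v$ is an affine space over a nonzero quotient $M/M_v$. So $G$ acts affinely on $\mathcal A=\prod_v\mathcal A_v$, and $K_0$ acts by translations through $M$. The sets $S_x,S_y$ give points $s_x,s_y\in\mathcal A$, and every solution takes $s_x$ to $s_y$.

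The linear functionals on the translation space of $\mathcal A$ form the $\bar G$-module $\mathcal P=\bigoplus_v(M/M_v)^*$. Let $\mathcal R$ be the kernel of the natural map $\mathcal P\to M^*$. Let $\mathcal F$ be the module of affine functions on $\mathcal A$ with linear part in $\mathcal R$. These are the $M$-invariant affine functions, and they separate the $M$-orbits.

Let $\mathcal N\le\mathcal F$ consist of the functions vanishing on $Gs_x$. It is the largest submodule vanishing at $s_x$. Put $\mathcal E=\mathcal F/(\mathcal N+\text{constants})$, a quotient of $\mathcal R$. All these modules have dimension $2^{O(n)}$ and are computed by linear algebra.

**Case 1: $\mathcal E=0$.**

Then $Gs_x=Ms_x$. Solving a linear system decides whether $s_y\in Ms_x$ and, if so, gives an element taking $s_x$ to $s_y$.

To compute $G_{s_x}$, multiply each generator of $G$ by an element of $K_0$ so that it fixes $s_x$. Then add generators for the kernel of $K_0$ on $G/H_1$. The resulting subgroup is proper, because $M$ acts nontrivially. This is a restriction with $b\le1$.

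**Case 2: $\mathcal E\ne0$.**

We use the following claim, which adapts the cross-effect description of polynomial degree.

**Claim 5.2.** *Some nonzero vector of $\mathcal E$ has a $\bar G$-orbit of size $2^{O(n)}$.*

*Proof.* Call $g\in L$ *elementary* if it has odd order and $(1-g)U_i$ has dimension at most 4 over the field of $U_i$, for every $i$. Call $g,g'$ *disjoint* if they commute and $(1-g)(1-g')$ vanishes on every $U_i$.

A standard subgroup is generated by its elementary elements, since each of its factors is quasisimple and contains a noncentral one. For any two elementary elements, there is a standard subgroup of codimension $O(1)$ whose elements are disjoint from both. To obtain it, choose $T_i$ to contain their images $(1-g)U_i$, and choose $U_i'$ inside their fixed spaces.

Let $g_0,g_1,g_2$ be pairwise disjoint elementary elements, and put
$$\pi=(1-g_0)(1-g_1)(1-g_2).$$
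We first show that $\pi$ annihilates $M^*$. Filter $\mathrm{End}(V)$ by how far a map lowers a fixed composition series of $V$. This filtration shows that every chief factor of $G$ inside $K$ is a section of $\mathrm{End}(V)$. So the composition factors of $M^*$ as an $L$-module occur in $V^{ss}\otimes(V^{ss})^*$.

The group $\langle g_0,g_1,g_2\rangle$ is abelian of odd order, so it acts semisimply. Each of its characters on $V^{ss}$ is nontrivial on at most one $g_i$. Each of its characters on $M^*$ is therefore nontrivial on at most two. Hence $\pi M^*=0$, and so $\pi\mathcal P\subseteq\mathcal R$.

Suppose some $\pi e$, with $e\in(M/M_v)^*$, has nonzero image in $\mathcal E$. It is a sum of eight vectors, each with an orbit of size at most $|G:H_1|$. Its image is the required vector.

Otherwise every such $\pi$ annihilates $\mathcal E$. Take $0\ne w\in\mathcal E$, and choose a longest sequence of pairwise disjoint elementary elements with $w'=\prod(1-g_i)w\ne0$. The sequence has length at most two. Every elementary element disjoint from its members fixes $w'$. So $w'$ is fixed by a standard subgroup of codimension $O(1)$, which has index $2^{O(n)}$ in $\bar G$. ∎

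By Lemma 3.2(2), we find such a vector by trying the $2^{O(n)}$ standard subgroups of bounded codimension and computing their fixed spaces. Lift it to $\varphi\in\mathcal F/\mathcal N$. The orbit $Z$ of $\varphi$ has size $2^{O(n)}$.

If some member of $\mathcal N$ is nonzero at $s_y$, there is no solution. Otherwise evaluation at $s_x$ and at $s_y$ defines two strings on $Z$, and every solution takes the first to the second. The first is nonconstant, because $\varphi$ is not constant on $Gs_x$. Apply Theorem 4.1. ∎

### 5.2 The algorithm and its running time

> **String Equivalence Algorithm**
>
> **Input:** $G\le\mathrm{GL}(V)$, a nonempty $G$-invariant set $\Delta\subseteq V$, and strings $x,y$.
>
> **Output:** the elements of $G$ taking $x|_\Delta$ to $y|_\Delta$.
>
> 1. If $x$ is constant on $\Delta$, return $G$ or $\varnothing$ according to whether $y$ agrees with it.
> 2. If $G$ is not reduced, recurse on each coset of $G^\circ$ and return the union.
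> 3. If $G$ is intransitive, split $\Delta$ into two nonempty invariant sets. Solve the first, then solve the second within the resulting coset.
> 4. Otherwise compute a system $\mathcal B$ of at least two blocks on which $G$ acts primitively. If $|\mathcal B|=2$, take the two cosets of the block stabilizer. Within each, solve the two blocks in succession. Return the union.
> 5. If $|\mathcal B|>2$, apply Lemma 5.1, using recursive calls on the block $v_0$. Recurse on $\Delta$ within each coset of the resulting restriction, and return the union.

*Proof of Theorem 1.1.* Every step covers all solutions, so the algorithm is correct by induction on $(|\Delta|,|G|)$. Each nonempty union it returns is a coset of the automorphism group of $x|_\Delta$ in $G$. Generators are obtained from the generators and representatives of the pieces.

To bound the time, define
$$\mathrm{pot}(G)=3\varepsilon\log|G|+C_0\varepsilon n\Psi(G)+\begin{cases}0&\text{if $G$ is reduced,}\\ \log C_1&\text{otherwise.}\end{cases}$$
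Let $G$ be reduced and $G'\le G$. If $G'K=G$, then $G'$ is reduced. Otherwise $|G:G'|\ge2^{\Omega(n)}$ by Lemma 3.2(1), so $\log C_1\le\varepsilon\log|G:G'|$. In both cases,
$$\mathrm{pot}(G')\le\mathrm{pot}(G)-2\varepsilon\log|G:G'|.\tag{2}$$

Put $C=2/(1-2^{-\varepsilon})$. We show by induction that the number of calls is at most
$$\nu=C|\Delta|^3\,2^{\mathrm{pot}(G)}.$$
This is clear for Step 1. For the other steps we bound the calls below the current one.

- **Step 2.** By Lemma 3.1, there are at most $2^{-3\varepsilon}\nu$.
- **Step 3.** Use (2) and $|\Delta_1|^3+|\Delta_2|^3\le|\Delta|^3-6$.
- **Step 4.** There are at most four recursive calls on sets of size $|\Delta|/2$. By (2), they account for at most $\nu/2$.
- **Step 5.** The calls on a block account for at most $2\nu/|\mathcal B|^2$. By (2) and efficiency, the calls on the restriction account for at most $|G:G'|^{-\varepsilon}\nu\le2^{-\varepsilon}\nu$. Recall that $|\mathcal B|\ge2^{\Omega(n)}$.

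In each case the remaining slack pays for the current call.

We have $\mathrm{pot}(G)\le(3+C_0)\varepsilon n^2+O(1)$. By Lemmas 3.1 and 5.1, the work in one call is at most $2^{C'\varepsilon n^2}$ for an absolute constant $C'$. The total time is therefore at most $2^{C''\varepsilon n^2}$, with $C''$ absolute, for all $n\ge n_0(\varepsilon)$.

Once the absolute constants in the cited facts are fixed, every constant in the proof, including $n_0$, is computable from $\varepsilon$. Letting $\varepsilon$ tend to zero sufficiently slowly with $n$ gives a single algorithm with running time $2^{o(n^2)}$. ∎

*Proof of Corollary 1.2.* The affine group of $\mathbb F_2^n$ is the stabilizer in $\mathrm{GL}(n+1,2)$ of an affine hyperplane not containing zero. This gives (1).

For (2), use the indicator functions of the graphs of the two maps. Each of the three equivalences is equivalence of graphs under an explicit subgroup of the affine group of $\mathbb F_2^{n+m}$.

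For (3), choose generator matrices of rank $k$, and assign to each vector of $\mathbb F_2^k$ its multiplicity as a column. The codes are equivalent exactly when these two strings are linearly equivalent. ∎
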